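\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Bandwidth Cost of Merge Conversions: A Counting Proof and a Folded Reed--Solomon Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A storage system that changes its erasure code must move data between its nodes. Maturana and Rashmi determined the least amount that must be moved when several codewords of an MDS code are merged into one codeword of a longer MDS code. Their lower bound uses information flow graphs and a linear program, and their matching construction adds piggybacks to an access-optimal convertible code.

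In this paper, we give short, self-contained proofs of both halves of their result. First, we obtain the lower bound, including its condition for equality, from one application of the pigeonhole principle. Neither linearity nor stability is assumed. Second, we show that a folded Reed--Solomon code attains the bound without piggybacks. The only algebraic fact about codes that we need is that Vandermonde matrices are invertible. Third, since this initial code does not depend on the final parameters, it supports any finite set of them at once, and it does so with the smallest possible symbol length.
\end{abstract}

\section{Introduction}

Distributed storage systems guard against device failures by spreading each codeword of an erasure code, usually a maximum distance separable (MDS) code, over many nodes. Failure rates drift over time, and space can be saved by adjusting the code to follow them~\cite{heart}. Data stored under an initial $[n^I,k^I]$ code must then be brought under a final $[n^F,k^F]$ code. \emph{Convertible codes}~\cite{convertible} are pairs of codes for which this costs less than reading and re-encoding everything.

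This paper concerns the \emph{merge regime}, in which $\varsigma\ge2$ initial codewords become one final codeword, and the \emph{conversion bandwidth}, which is the total amount of data transferred. Maturana and Rashmi~\cite{bandwidth} found the minimum conversion bandwidth for all parameters in this regime. For the lower bound, they analyze two families of cuts in an information flow graph, sum the inequalities from one family over all subsets of a given size, solve a linear program through its KKT conditions, and minimize the result over the number of nodes left unchanged. For achievability, they take an access-optimal convertible code, whose existence is a separate theorem~\cite{convertible}, puncture it, and add piggybacks~\cite{piggyback}. They repeat the last step recursively to support several choices of final parameters.

\noindent\textbf{Contributions of this paper.}
First, we prove the lower bound of~\cite{bandwidth} in full (Theorem~\ref{thm:lower}) by counting. We enlarge the unchanged nodes of an initial codeword to a set of exactly $k^I$ nodes, and look only at those among them that send the least data. A single inequality then covers all parameters and all conversions, stable or not, and nothing is left to optimize.

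Second, we attain the bound with one construction for all parameters (Theorem~\ref{thm:upper}). Write $r^I=n^I-k^I$ and $r^F=n^F-k^F$. In the main case $r^I<r^F<k^I$, the idea is that $r^Ir^F$ Reed--Solomon check equations can be regarded either as $r^I$ parity nodes of size $r^F$ or as $r^F$ parity nodes of size $r^I$. This replaces both the access-optimal base code and the piggybacks.

Third, the same initial code works for many final parameters with no further construction. Together with the equality case of the lower bound, this gives the optimal symbol length for any finite set of final parameters (Corollary~\ref{cor:multi}), a question raised in~\cite{bandwidth}.

\textbf{Organization.}
Section~\ref{sec:background} gives definitions and credits earlier work, and Section~\ref{sec:model} states the model. Section~\ref{sec:lower} proves the lower bound and Section~\ref{sec:construction} gives the construction. Section~\ref{sec:conclusion} concludes.

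\section{Background and related work}\label{sec:background}

\subsection{Vector codes and folding}

A vector code stores a \emph{symbol} of $\F_q^\alpha$ on each of $n$ nodes. The entries of a symbol are called \emph{subsymbols}. The code is an $[n,k,\alpha]$ \emph{MDS} code if restriction to any $k$ nodes is a bijection from the code onto $(\F_q^\alpha)^k$. In particular, two distinct codewords differ on more than $n-k$ nodes.

All the codes we construct are Reed--Solomon codes whose coordinates have been grouped, or \emph{folded}, into nodes.

\begin{proposition}\label{prop:rs}
Let $z_1,\dots,z_{na}\in\F_q$ be distinct, let $w_1,\dots,w_{na}\in\F_q$ be nonzero, and let $0\le r\le n$. However the coordinates are grouped into $n$ nodes of size $a$, the solutions $c\in\F_q^{na}$ of
\[
\sum_{j=1}^{na} w_j\,c_j\,z_j^{\,e}=0\qquad(0\le e<ra)
\]
form a linear $[n,n-r,a]$ MDS code. (Here $0^0=1$.)
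\end{proposition}
\begin{proof}
Assign arbitrary values to any $n-r$ nodes. The remaining $ra$ unknowns satisfy a square system whose matrix is a Vandermonde matrix with rescaled columns, so there is exactly one solution.
\end{proof}

\subsection{Convertible codes}

An MDS $(n^I,k^I;n^F,\varsigma k^I)$ convertible code~\cite{convertible,bandwidth} consists of an $[n^I,k^I,\alpha]$ MDS code $\mathcal C^I$, an $[n^F,k^F,\alpha]$ MDS code $\mathcal C^F$ with $k^F=\varsigma k^I$, and a conversion procedure. The procedure turns $\varsigma$ codewords of $\mathcal C^I$, stored on disjoint sets of nodes, into the codeword of $\mathcal C^F$ that encodes the same data. It is therefore a bijection $(\mathcal C^I)^\varsigma\to\mathcal C^F$.

An initial node is \emph{unchanged} if it belongs to the final codeword with its contents intact, and \emph{retired} otherwise. The other nodes of the final codeword are \emph{new}. The code is \emph{stable} if it has $\varsigma k^I$ unchanged nodes, which is the largest possible number (Lemma~\ref{lem:write}).

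\subsection{Other related work}

The closest work is~\cite{bandwidth}. The bound and the pattern of downloads that attains it are both due to that paper, and our inequality~\eqref{eq:count} is, for stable codes, one of its cut inequalities. Our way of proving~\eqref{eq:count} is that of the Singleton bound~\cite{singleton}. Restricting attention to the nodes that send least is a familiar device in cut-set bounds for repair~\cite{dimakis} and for decoding from partial downloads~\cite{fractional}.

Later work has replaced flow graphs by entropy inequalities. This was done for bandwidth in the split regime in~\cite{singhvi}, and for the bandwidth of stable merges of systematic locally repairable codes in~\cite{chopra}. Ge, Cai and Tang~\cite{elp} bound the access cost of nonlinear merges, and they too apply the Singleton bound after fixing all initial codewords but one.

Access-optimal merges of generalized Reed--Solomon codes were given in~\cite{kong,ge,ramkumar}. Rescaling the evaluation points of each initial codeword by a power of a field element is an idea we take from~\cite{convertible,kong,ramkumar}, and we claim no novelty for our construction when $r^F\le r^I$ and $\alpha=1$. For $r^I<r^F<k^I$, Ramkumar et al.~\cite{ramkumar} refined the piggybacking construction to reach $\alpha=r^F/\gcd(r^I,r^F)$, and showed under natural assumptions that this is minimal for a single value of $r^F$.

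Folded Reed--Solomon codes are best known from list decoding~\cite{folded}. Tamo, Ye and Barg~\cite{fractional} decode them from a fixed part of each symbol. To our knowledge, they have not previously been used in place of piggybacks in a merge conversion.

\section{Modeling the bandwidth of conversion}\label{sec:model}

We use the model of~\cite{bandwidth}, stated without the graph. Each initial node $x$ sends a \emph{coordinator} a function of its own contents. This function takes at most $q^{\beta(x)}$ values, where $0\le\beta(x)\le\alpha$. From what it receives, the coordinator computes the contents of the new nodes and sends them out. For a set $S$ of nodes we write $\beta(S)=\sum_{x\in S}\beta(x)$.

\begin{definition}[Conversion bandwidth~\cite{bandwidth}]
The conversion bandwidth is
\[
\gamma=\beta(\text{all initial nodes})+\alpha\cdot(\text{number of new nodes}).
\]
\end{definition}

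We assume $r^F\ge1$ from now on. If $r^F=0$, the bound below reads $\gamma\ge0$. Equality then forces all final nodes to be unchanged, and it is achieved by keeping $k^I$ nodes of each initial codeword.

\section{Lower bound on conversion bandwidth in the merge regime}\label{sec:lower}

We bound the two terms of $\gamma$ separately. The codes and the conversion procedure need not be linear. We begin with the data written, using an observation from~\cite{convertible}.

\begin{lemma}\label{lem:write}
Each initial codeword has at most $k^I$ unchanged nodes. Hence there are at least $r^F$ new nodes, with equality exactly when the code is stable.
\end{lemma}
\begin{proof}
Since $k^I+1\le k^F$, any $k^I+1$ nodes of the final codeword jointly take $q^{(k^I+1)\alpha}$ values. They cannot all be unchanged nodes of one initial codeword, which takes only $q^{k^I\alpha}$ values. So the number of new nodes is at least $n^F-\varsigma k^I=r^F$, with equality exactly when $\varsigma k^I$ nodes are unchanged.
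\end{proof}

Next we bound the data read. The intuition is that the coordinator must notice any change to the data that affects at most $r^F$ unchanged nodes. Otherwise two final codewords would be too close. Put
\[
s=\min\{k^I,r^F\},\qquad b=\alpha\max\Bigl\{0,\;1-\frac{r^I}{s}\Bigr\}.
\]

\begin{lemma}\label{lem:read}
The nodes of each initial codeword send at least $s\alpha+(k^I-s)\,b$ in total.
\end{lemma}
\begin{proof}
Consider one initial codeword. By Lemma~\ref{lem:write}, we can choose a set $A$ of exactly $k^I$ of its nodes that contains all its unchanged nodes. Let $P$ be its other $r^I$ nodes, and let $S$ consist of the $s$ nodes of $A$ with the smallest values of $\beta$.

Hold the other initial codewords fixed, and let this one range over the $q^{s\alpha}$ codewords of $\mathcal C^I$ that are zero on $A\setminus S$. Suppose that two of these choices gave the coordinator the same input. The two resulting final codewords would be distinct, yet they would agree on all new nodes and on all unchanged nodes outside $S$. This is impossible, because $|S|\le r^F$. Thus the coordinator sees $q^{s\alpha}$ different inputs. Only the nodes of $S\cup P$ vary, so
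\begin{equation}\label{eq:count}
\beta(S)+\beta(P)\ge s\alpha .
\end{equation}
As $\beta(P)\le r^I\alpha$, the average of $\beta$ over $S$ is at least $b$. By the choice of $S$,
\begin{equation}\label{eq:rest}
\beta(x)\ge b\qquad\text{for each of the $k^I-s$ nodes }x\in A\setminus S .
\end{equation}
Adding \eqref{eq:count} and the inequalities \eqref{eq:rest} proves the lemma.
\end{proof}

The two lemmas together give the main theorem of~\cite{bandwidth}.

\begin{theorem}[\cite{bandwidth}]\label{thm:lower}
Every MDS $(n^I,k^I;n^F,\varsigma k^I)$ convertible code satisfies
\[
\gamma\ge
\begin{cases}
\varsigma\alpha\min\{k^I,r^F\}+r^F\alpha, & \text{if } r^I\ge r^F\text{ or }k^I\le r^F,\\[2pt]
\varsigma\alpha\Bigl(r^I+k^I\bigl(1-\frac{r^I}{r^F}\bigr)\Bigr)+r^F\alpha, & \text{otherwise,}
\end{cases}
\]
and a code that attains equality is stable.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:write} and~\ref{lem:read}, $\gamma\ge\varsigma\bigl(s\alpha+(k^I-s)b\bigr)+r^F\alpha$, and the inequality is strict unless the code is stable. In the first case, $b=0$ or $s=k^I$. In the second case $s=r^F$, and
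\[
r^F+(k^I-r^F)\Bigl(1-\frac{r^I}{r^F}\Bigr)=r^I+k^I\Bigl(1-\frac{r^I}{r^F}\Bigr).\qedhere
\]
\end{proof}

A code that attains this bound is called \emph{bandwidth-optimal}.

\begin{remark}\label{rem:equality}
Let $r^I<r^F<k^I$. Then $A\setminus S$ is nonempty, and a bandwidth-optimal code has equality in~\eqref{eq:rest}. So some node sends exactly $\alpha-r^I\alpha/r^F$. If nodes send whole subsymbols, it follows that $r^F$ divides $r^I\alpha$.
\end{remark}

\section{Explicit construction from folded Reed--Solomon codes}\label{sec:construction}

We now show that Theorem~\ref{thm:lower} is tight. We first treat one choice of final parameters, and then observe that the same initial code serves many.

\subsection{Fixed final parameters}

The plan is to leave $a$ subsymbols of each data node unread. Subtracting what was read from the check equations of an initial codeword leaves $r^Fa$ Reed--Solomon checks on the unread part. By Proposition~\ref{prop:rs}, this is just the number needed to protect symbols of size $a$ against $r^F$ failures.

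Let
\[
\rho=\begin{cases}\min\{r^I,r^F\},&\text{if } r^F<k^I,\\ 0,&\text{otherwise,}\end{cases}
\qquad\qquad a=\frac{\rho\alpha}{r^F}\le\alpha .
\]
Choose $\alpha$ so that $a$ is an integer; for instance, $\alpha=r^F$ will do. Let $q\ge\alpha\max\{n^I,n^F\}$ be a prime power and let $\theta$ be a primitive element of $\F_q$.

\paragraph{Initial code}
Let $X=\{1,\theta,\dots,\theta^{k^I\alpha-1}\}$, and let $Y$ be a set of $r^I\alpha$ further elements of $\F_q$. Split $X$ into $k^I$ \emph{data nodes} and $Y$ into $r^I$ \emph{parity nodes}, each of size $\alpha$. The code $\mathcal C^I$ consists of the vectors $(c_z)_{z\in X\cup Y}$ with
\begin{equation}\label{eq:initial}
\sum_{z\in X\cup Y}c_z\,z^e=0\qquad(0\le e<r^I\alpha).
\end{equation}
It is MDS by Proposition~\ref{prop:rs}. We denote the initial codewords by $c^{(0)},\dots,c^{(\varsigma-1)}$.

\paragraph{Data downloaded}
Let $H\subseteq X$ contain $a$ points of each data node, and let $Y_0\subseteq Y$ be the union of $r^I-\rho$ parity nodes. From each initial codeword, the coordinator reads every subsymbol outside $H\cup Y_0$.

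Put $\pi(z)=\prod_{y\in Y_0}(z-y)$. For $0\le e<\rho\alpha$, the polynomial $\pi(z)z^e$ has degree less than $r^I\alpha$, so \eqref{eq:initial} gives $\sum_{z\in X\cup Y}\pi(z)c^{(i)}_zz^e=0$. In this sum the terms with $z\in Y_0$ vanish, and the terms with $z\notin H\cup Y_0$ are known to the coordinator. The coordinator can therefore compute
\begin{equation}\label{eq:sigma}
\sigma_{i,e}=\sum_{z\in H}\pi(z)\,c^{(i)}_z\,z^e\qquad(0\le i<\varsigma,\ \ 0\le e<\rho\alpha=r^Fa).
\end{equation}

\paragraph{Final code}
All $\varsigma k^I$ data nodes stay unchanged, and there are $r^F$ new nodes. The final code has two layers, of sizes $a$ and $\alpha-a$, either of which may be empty.

The first layer holds the unread data. Give the subsymbol $c^{(i)}_z$, for $z\in H$, the point $\theta^{ik^I\alpha}z$ and the weight $\pi(z)\neq0$. These points are distinct, because they are powers of $\theta$ with distinct exponents in $[0,\varsigma k^I\alpha)$, and $\varsigma k^I\alpha\le q-1$. Choose a set $Z$ of $r^Fa$ further points, which is possible since $q\ge n^Fa$. Define subsymbols $(p_z)_{z\in Z}$, stored $a$ to a new node, by
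\begin{equation}\label{eq:final}
\sum_{i=0}^{\varsigma-1}\sum_{z\in H}\pi(z)\,c^{(i)}_z\,\bigl(\theta^{ik^I\alpha}z\bigr)^e+\sum_{z\in Z}p_z\,z^e=0\qquad(0\le e<r^Fa).
\end{equation}
By Proposition~\ref{prop:rs}, this layer is an $[n^F,k^F,a]$ MDS code.

The second layer holds the $\alpha-a$ subsymbols that were read from each data node. Extend them to the new nodes using any $[n^F,k^F,\alpha-a]$ MDS code from Proposition~\ref{prop:rs}. Any $k^F$ nodes determine both layers, so $\mathcal C^F$ is an $[n^F,k^F,\alpha]$ MDS code.

\paragraph{Conversion procedure}
The double sum in~\eqref{eq:final} equals $\sum_i\theta^{ik^I\alpha e}\sigma_{i,e}$. So the coordinator obtains the first layer of the new nodes from~\eqref{eq:sigma} by solving a Vandermonde system. It obtains the second layer by encoding directly, since it has read all the data of that layer.

\begin{theorem}\label{thm:upper}
Let $q\ge\alpha\max\{n^I,n^F\}$. If $r^I<r^F<k^I$, assume also that $r^F$ divides $r^I\alpha$. Then the construction above is a linear, systematic, bandwidth-optimal MDS $(n^I,k^I;n^F,\varsigma k^I)$ convertible code.
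\end{theorem}
\begin{proof}
The hypothesis makes $a$ an integer, and we have checked that both codes are MDS and that the conversion is correct. The coordinator reads $\rho\alpha+k^I(\alpha-a)$ subsymbols from each initial codeword and writes $r^F$ nodes, so
\[
\gamma=\varsigma\alpha\Bigl(\rho+k^I\Bigl(1-\frac{\rho}{r^F}\Bigr)\Bigr)+r^F\alpha .
\]
The factor multiplying $\varsigma\alpha$ is $k^I$ if $k^I\le r^F$. If $r^F<k^I$, it is $r^F$ when $r^I\ge r^F$, and $r^I+k^I(1-r^I/r^F)$ when $r^I<r^F$. These are the values in Theorem~\ref{thm:lower}.
\end{proof}

\begin{example}[A $(5,4;10,8)$ code]
Take $\alpha=2$ and $q=23$, so that $\rho=a=1$ and $\pi=1$. Let the eight data nodes hold $(u_j,v_j)$ for $0\le j\le7$. In the first initial codeword, $u_j$ has the point $\theta^{2j}$ and $v_j$ has the point $\theta^{2j+1}$. In the second, the points are the same with $j-4$ in place of $j$. Reading the $v_j$ and the two parity nodes reveals
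\[
\sum_{j=0}^{3}u_j,\qquad \sum_{j=0}^{3}\theta^{2j}u_j,\qquad \sum_{j=4}^{7}u_j,\qquad \sum_{j=4}^{7}\theta^{2(j-4)}u_j .
\]
These determine $\sum_{j=0}^7u_j$ and $\sum_{j=0}^7\theta^{2j}u_j$, and hence the two parities of a $[10,8]$ Reed--Solomon code on the $u_j$. The $v_j$ are encoded directly. The coordinator reads $12$ subsymbols and writes $4$.
\end{example}

\subsection{Multiple final parameters}

The initial code~\eqref{eq:initial} involves neither $\varsigma$ nor $r^F$. Supporting several final parameters is thus only a matter of choosing $\alpha$ and $q$.

\begin{corollary}\label{cor:multi}
Fix $n^I$, $k^I$ and a finite set $\mathcal F$ of pairs $(\varsigma,r^F)$. Let
\[
\alpha_0=\operatorname{lcm}\Bigl\{\frac{r^F}{\gcd(r^I,r^F)}\;:\;(\varsigma,r^F)\in\mathcal F,\ \ r^I<r^F<k^I\Bigr\},
\]
with $\alpha_0=1$ if this set is empty. Suppose that nodes send whole subsymbols. Then there is an $[n^I,k^I,\alpha]$ MDS code, over some finite field, with a bandwidth-optimal conversion for every pair in $\mathcal F$ if and only if $\alpha_0$ divides $\alpha$.
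\end{corollary}
\begin{proof}
We have $\alpha_0\mid\alpha$ exactly when $r^F\mid r^I\alpha$ for every pair with $r^I<r^F<k^I$. This condition is necessary by Remark~\ref{rem:equality}. It is sufficient by Theorem~\ref{thm:upper}, applied with one $q$ that is large enough for all pairs in $\mathcal F$.
\end{proof}

\begin{example}
Let $r^I=2$ and $k^I\ge7$, and allow $r^F\in\{3,4,6\}$. The recursive construction of~\cite{bandwidth} has $\alpha=3\cdot4\cdot6=72$, whereas $\alpha_0=6$.
\end{example}

\begin{remark}[Field size]
We need $q\ge\alpha\max\{n^I,n^F\}$, whereas the general requirement given in~\cite{bandwidth} is about $2^{\varsigma(n^I)^3}$. Piggybacking the later scalar codes of~\cite{ramkumar} gives a field smaller than ours by a factor of about $\alpha$.
\end{remark}

\section{Conclusions and future directions}\label{sec:conclusion}

The optimal bandwidth of MDS merge conversions follows from two elementary facts. The coordinator must distinguish data that differ on at most $r^F$ unchanged nodes, and the same Reed--Solomon checks can be folded in two different ways. The two arguments also determine the optimal symbol length for any finite set of final parameters.

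We do not know whether the symbol length $\alpha_0$ can always be achieved over a field of size about $\max\{n^I,n^F\}$. It would also be interesting to see whether refolding can replace piggybacks in the split regime, where the optimal bandwidth has been studied in~\cite{singhvi,wanghu}.

\end{document}
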